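\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\sa}{\mathsf{a}}
\renewcommand{\sb}{\mathsf{b}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\sy}{\mathsf{y}}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Energy-critical NLS with subquadratic potentials]{The energy-critical NLS with subquadratic potentials, and the sharp threshold for the harmonic oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
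We study the energy-critical nonlinear Schr\"odinger equation with an external potential in dimensions $d\ge3$. In the defocusing case we prove global wellposedness in $\Sigma$ for every potential $V(t,x)$ with bounded spatial Hessian, with no lower bound on $V$ and no regularity in time. This extends theorems of Jao for the harmonic oscillator and for potentials comparable to it. An example shows that the spacetime bounds can fail in the energy space if the Hessian grows, however slowly. In the focusing case, for static $V\ge0$, we prove that a solution is global whenever its mass and energy confine it to a bounded potential well. For the harmonic oscillator this criterion is optimal and reaches strictly above the energy of the ground state $W$. For small mass we find the exact energy up to which the virial criterion separates global existence from blowup. The proof counts the bubbles of the nonlinear solution, and needs neither a profile decomposition nor a stability theory.
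\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{nls}
i\partial_tu=\bigl(-\tfrac12\Delta+V(t,x)\bigr)u+\mu|u|^{\frac4{d-2}}u,\qquad u(0)=u_0,
\end{equation}
on $\R^d$, $d\ge3$. The sign $\mu=1$ is \emph{defocusing} and $\mu=-1$ is \emph{focusing}. The model potential is the harmonic oscillator $V=\frac12|x|^2$. The flow preserves the mass $M(u)=\|u\|_2^2$ and, when $V$ does not depend on time, the energy
\[
E(u)=E_\Delta(u)+\int V|u|^2\,dx,\qquad E_\Delta(u)=\int\tfrac12|\nabla u|^2+\mu\tfrac{d-2}{d}|u|^{\frac{2d}{d-2}}\,dx.
\]

We assume that $V$ is real, measurable, locally bounded on $\R\times\R^d$, and locally Lipschitz in $x$. We also fix a Lipschitz weight $w:\R^d\to[1,\infty)$. Our hypothesis is that for every compact interval $I$ there is a constant $C_I$ such that, for $t\in I$ and almost all $x,y$,
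\begin{align}
|\nabla V(t,x)-\nabla V(t,y)|&\le C_I(1+|x-y|),\label{V1}\\
|\nabla V(t,x)|&\le C_I\,w(x).\label{V2}
\end{align}
Condition \eqref{V1} says that $V$ has bounded Hessian up to a Lipschitz error. Condition \eqref{V2} only selects the space of initial data, which is the space $\Sigma_w$ with norm
\[
\|f\|_{\Sigma_w}^2=\|\nabla f\|_2^2+\|wf\|_2^2.
\]
Given \eqref{V1}, the weight $w=\langle x\rangle$ is always allowed, and gives the usual space $\Sigma$. If $V=V(x)\ge0$, then $w=\sqrt{1+V}$ is also allowed, and gives the energy space, which we call $\mathcal H_V$. Both facts are checked in Section~\ref{s:prelim}.

\begin{defn}
A \emph{solution} on an interval $I$ is a function $u\in C(I;\Sigma_w)$ that satisfies \eqref{nls} in the sense of distributions. Its \emph{scattering size} is
\[
S_I(u)=\int_I\int_{\R^d}|u(t,x)|^{\frac{2(d+2)}{d-2}}\,dx\,dt.
\]
\end{defn}

For energy-subcritical powers the theory of such potentials is well developed. Carles \cite{carles} proved global existence in $\Sigma$ for the defocusing equation with any smooth time-dependent potential whose derivatives of order at least two are bounded; see \cite{carles-weights} for the role of the weight. At the critical power a bound on the norm no longer controls the time of existence, because the solution may concentrate. A concentrated solution resembles a solution of the potential-free equation
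\begin{equation}\label{free}
i\partial_tv=-\tfrac12\Delta v+\mu|v|^{\frac4{d-2}}v,\qquad v(0)=\phi\in\dot H^1(\R^d).
\end{equation}
We say that $\phi$ \emph{scatters} if the solution of \eqref{free} is global and $S_\R(v)<\infty$. Let
\[
W(x)=\Bigl(1+\frac{2|x|^2}{d(d-2)}\Bigr)^{-\frac{d-2}2},\qquad E_W=E_\Delta(W)=\tfrac1d\|\nabla W\|_2^2,
\]
be the ground state of the focusing equation and its energy. We use the following theorem as a black box.

\begin{thm}\label{t:free}
Let $d\ge3$. If $\mu=1$, every $\phi\in\dot H^1$ scatters. If $\mu=-1$, then $\phi$ scatters provided $E_\Delta(\phi)<E_W$ and $\|\nabla\phi\|_2<\|\nabla W\|_2$.
\end{thm}

The defocusing case is proved in \cite{ckstt,rv,visan}. After the radial result of Kenig and Merle \cite{km}, the focusing case was proved by Killip and Visan \cite{kv} for $d\ge5$, by Dodson \cite{dodson} for $d=4$, and in a recent preprint of Su and Zhao \cite{sz} for $d=3$. We rely on that preprint only for focusing global existence in three dimensions.

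Killip, Visan and Zhang \cite{kvz} solved the defocusing problem \eqref{nls} for $V=\pm\frac12|x|^2$ and radial data. Jao \cite{jao1} removed the symmetry assumption for $V=\frac12|x|^2$. He then treated smooth static potentials with $\partial^\alpha V\in L^\infty$ for $|\alpha|\ge2$ and $V\ge\delta|x|^2$ \cite{jao2}. In the focusing case both papers give global existence when
\begin{equation}\label{old}
E(u_0)<E_W,\qquad\|\nabla u_0\|_2\le\|\nabla W\|_2,
\end{equation}
conditionally on the cases of Theorem~\ref{t:free} that were then open. With \cite{dodson,sz} these results are unconditional, and to our knowledge they are the best available for potentials of this kind. We improve them in two directions: the class of potentials, and the focusing threshold.

\begin{thm}\label{t:main}
Let $d\ge3$ and $\mu=1$, and assume \eqref{V1} and \eqref{V2}. For every $u_0\in\Sigma_w$, equation \eqref{nls} has a unique global solution. It depends continuously on $u_0$, and
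\[
S_{[-T,T]}(u)\le C(T,\|u_0\|_{\Sigma_w})\qquad\text{for all }T>0.
\]
If $V=V(x)\ge0$ and $\Sigma_w=\mathcal H_V$, then $S_I(u)\le C(\|u_0\|_{\mathcal H_V})(1+|I|)$ for every interval $I$.
\end{thm}

This covers all the potentials of \cite{carles}. Among them are repulsive, sign-indefinite and partially confining quadratic potentials, and moving or rotating traps. The hypothesis on the Hessian cannot be relaxed to any growth condition.

\begin{thm}\label{t:counter}
Let $\omega(r)\to\infty$ as $r\to\infty$. There are a smooth potential $V(x)\ge0$, with $V(x)\to\infty$ as $|x|\to\infty$ and
\[
|\nabla^2V(x)|\le\omega(|x|)\quad\text{for large }|x|,
\]
and a function $u_0\in\mathcal H_V$ with the following property. For either sign of $\mu$, any $\eps\ne0$ and any $T>0$, no solution $u\in C([0,T];\mathcal H_V)$ with $u(0)=\eps u_0$ has $S_{[0,T]}(u)<\infty$.
\end{thm}

We turn to the focusing equation with $V=V(x)\ge0$. A solution stays in one connected component of the set
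\[
\Omega(m,e)=\{f\in\mathcal H_V:\ M(f)=m,\ E(f)<e\},\qquad m>0.
\]
Call a component a \emph{well} if it is bounded in $\mathcal H_V$. For subcritical powers, solutions in a well are global by the local theory. We show that the same is true at the critical power, with no restriction on $m$ or $e$.

\begin{thm}\label{t:well}
Let $d\ge3$ and $\mu=-1$, and let $V=V(x)\ge0$ satisfy \eqref{V1}.
\begin{enumerate}
\item If $u_0$ lies in a well of $\Omega(m,e)$, the solution is global and $S_I(u)\le C(1+|I|)$ for every interval $I$. The constant depends only on $V$, the well, and $e-E(u_0)$.
\item If $V=\frac12|x|^2$, every unbounded component of $\Omega(m,e)$ contains data that blow up in finite time.
\end{enumerate}
\end{thm}

For the harmonic oscillator, therefore, all solutions in a component are global if and only if the component is bounded. Wells extend beyond the region \eqref{old}. Put
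\[
\kappa(m)=\frac{dm^2}{8E_W}\quad(d\ge4),\qquad\kappa(m)=\max\Bigl\{\frac m2,\frac{3m^2}{8E_W}\Bigr\}\quad(d=3).
\]

\begin{cor}\label{c:explicit}
Let $\mu=-1$ and $V=\frac12|x|^2$. If $u_0\in\Sigma\setminus\{0\}$ satisfies
\[
E(u_0)<E_W+\kappa(M(u_0)),\qquad\|\nabla u_0\|_2\le\|\nabla W\|_2,
\]
then $u_0$ lies in a well, and the solution is global.
\end{cor}

Our last result identifies the threshold that replaces $E_W$. Let $2^*=\frac{2d}{d-2}$, and define
\begin{gather*}
P(f)=\tfrac12\|\nabla f\|_2^2-\tfrac12\|xf\|_2^2-\|f\|_{2^*}^{2^*},\\
\sfc_*=\bigl(\tfrac{d-2}{d-1}\bigr)^{\frac d2}\|W\|_{2^*}^{2^*},\qquad\gamma=2\bigl(\tfrac{d-2}{d-1}\bigr)^{\frac{d-2}2}\in(1,2),\\
\mathcal B=\{f\in\Sigma:P(f)<0,\ \|f\|_{2^*}^{2^*}>\sfc_*\},\\
\mathcal Z=\{f\in\Sigma:P(f)\le0,\ \|f\|_{2^*}^{2^*}\ge\sfc_*\}\setminus\mathcal B,\\
e(m)=\inf\{E(f):f\in\mathcal Z,\ M(f)=m\}.
\end{gather*}

\begin{thm}[Sharp threshold]\label{t:sharp}
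Let $d\ge3$, $\mu=-1$, $V=\frac12|x|^2$, and $m>0$. Then
\[
e(m)\ge\min\{E_W+\kappa(m),\ \gamma E_W\}>E_W.
\]
\begin{enumerate}
\item Suppose $M(u_0)=m$ and $E(u_0)<e(m)$. If $u_0\in\mathcal B$, the solution blows up in finite time in both directions. Otherwise $u_0$ lies in a well, and the solution is global.
\item Suppose $m<\frac2d(\gamma-1)E_W$. Then $e(m)\le E_W+\frac d2m$. For every $\eps>0$ there is $u_0\notin\mathcal B$, with $M(u_0)=m$ and $E(u_0)<e(m)+\eps$, whose solution blows up in finite time.
\end{enumerate}
\end{thm}

Potential wells go back to Payne and Sattinger \cite{ps}. For subcritical powers, related thresholds were found by Zhang \cite{zhang} for the harmonic oscillator, and by Nakanishi \cite{nakanishi} for small mass and a decaying potential. For a critical equation with combined powers and no potential, global existence near a local minimizer is proved in \cite{jjlv}. The term $m/2$ in $\kappa$ corresponds to the critical frequency of the stationary problem in three dimensions \cite{selem,pww}.

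We do not treat the endpoint $E(u_0)=e(m)$, and for large $m$ we do not claim that $e(m)$ is optimal. Theorem~\ref{t:counter} rules out a general result for superquadratic potentials, but it leaves open particular ones such as $|x|^4$.

\textbf{Proof outline}. The papers \cite{jao1,jao2} use induction on energy, a profile decomposition, and approximate solutions. We instead take weak limits of the solution itself. As in \cite{ip,jao1}, it is enough to exclude solutions with large scattering size on very short intervals. Following Bourgain \cite{bourgain}, we cut such an interval into many pieces of equal scattering size, and find a bubble in each piece. We then group the bubbles according to their position and scale, and prove two statements.
\begin{itemize}
\item[(1)] Each group is finite. Its members belong to a single solution of \eqref{free}, which has finite scattering size by Theorem~\ref{t:free}.
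\item[(2)] There are finitely many groups. Each one uses a definite part of the initial gradient, and these parts are asymptotically orthogonal in $L^2$.
\end{itemize}
Together these give a contradiction. The argument for (2) uses only the unitarity and the dispersive estimate of the linear propagator, which is why neither a sign condition nor a conserved Hamiltonian is needed. In the focusing case we must also show that the bubbles of a well lie below the ground state. If one did not, we could deform it and leave the well without crossing its energy level.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation and basic estimates}
We write $F(z)=\mu|z|^pz$ and use the exponents
\[
p=\tfrac4{d-2},\qquad2^*=\tfrac{2d}{d-2},\qquad q=\tfrac{2(d+2)}{d-2},\qquad r=\tfrac{2(d+2)}d.
\]
Fix an even $\rho\in C_c^\infty(B(0,1))$ with $\rho\ge0$ and $\int\rho=1$, and put $\rho_N=N^d\rho(N\cdot)$. Through Section~\ref{s:count} all times lie in a fixed compact interval $I_0$. Implicit constants may depend on $d$, $V$, $w$ and $I_0$.

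Condition \eqref{V1} gives, for almost every $x$ and all $h$,
\begin{equation}\label{taylor}
|V(t,x+h)-V(t,x)-\nabla V(t,x)\cdot h|\lesssim|h|(1+|h|).
\end{equation}
Split $V=V_1+V_2$, where $V_1=V*\rho$ is the convolution in $x$. By \eqref{V1}, \eqref{taylor}, and the evenness of $\rho$,
\begin{equation}\label{split}
|\partial_x^\alpha V_1|\lesssim_\alpha1\quad(|\alpha|\ge2),\qquad|V_2|+|\nabla V_2|\lesssim1.
\end{equation}
Since $\nabla V_1(t,0)$ is bounded on $I_0$, it follows that $|\nabla V|\lesssim\langle x\rangle$. If $V\ge0$, use \eqref{taylor} with $h$ opposite to $\nabla V$ and $|h|=\sqrt{1+V}$. This gives $|\nabla V|\lesssim\sqrt{1+V}$, so $\sqrt{1+V}$ is Lipschitz and obeys \eqref{V2}. Both weights named in the introduction are thus allowed. In general \eqref{V2} gives $|\nabla V_1|\lesssim w$. Replacing $w$ by the comparable weight $w*\rho$, we may assume that $w$ is smooth and that all its derivatives of positive order are bounded.

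\subsection{The linear propagator}
Let $H_1=-\frac12\Delta+V_1(t,x)$. The next theorem applies to any real, measurable, locally bounded potential that is smooth in $x$ and obeys the first bound in \eqref{split}.

\begin{thm}[Fujiwara \cite{fuji1,fuji2}; see also \cite{carles}]
The equation $i\partial_tu=H_1u$ has a unitary propagator $U(t,s)$ on $L^2$, which preserves the Schwartz class. There is $\tau_0>0$ such that
\begin{equation}\label{disp}
\|U(t,s)\|_{L^1\to L^\infty}\lesssim|t-s|^{-d/2}\qquad\text{for }t,s\in I_0,\ 0<|t-s|\le\tau_0.
\end{equation}
\end{thm}

On $J\times\R^d$ define
\[
S^0(J)=L^\infty_tL^2_x\cap L^2_tL^{2^*}_x,\qquad N^0(J)=L^1_tL^2_x+L^{r'}_{t,x}+L^2_tL^{\frac{2d}{d+2}}_x.
\]
By \eqref{disp} and the theorem of Keel and Tao \cite{kt}, if $t_0\in J$ and $|J|\le\tau_0$, then
\begin{equation}\label{str}
\|u\|_{S^0(J)}\lesssim\|u(t_0)\|_2+\|(i\partial_t-H_1)u\|_{N^0(J)}.
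\end{equation}
Put $\|u\|_{X(J)}=\|\nabla u\|_{S^0(J)}+\|wu\|_{S^0(J)}$. By interpolation and Sobolev embedding, this norm controls
\[
\|u\|_{Y(J)}=\|\nabla u\|_{L^r_{t,x}}+\|wu\|_{L^r_{t,x}}+\|u\|_{L^q_{t,x}}.
\]

\begin{lma}\label{l:lin}
After decreasing $\tau_0$, the following holds for $t_0\in J$ and $|J|\le\tau_0$. The equation $(i\partial_t+\frac12\Delta-V)u=G$ with $u(t_0)\in\Sigma_w$ has a unique solution in $C(J;\Sigma_w)$, and
\[
\|u\|_{X(J)}\lesssim\|u(t_0)\|_{\Sigma_w}+\|\nabla G\|_{N^0(J)}+\|wG\|_{N^0(J)},
\]
whenever the right side is finite.
\end{lma}

\begin{proof}
First let $V_2=0$, and take Schwartz data and forcing. Then
\begin{align*}
(i\partial_t-H_1)\nabla u&=\nabla G+u\nabla V_1,\\
(i\partial_t-H_1)(wu)&=wG+\nabla w\cdot\nabla u+\tfrac12(\Delta w)u.
\end{align*}
The terms on the right not involving $G$ are $O(|J|\,\|u\|_{X(J)})$ in $L^1_tL^2_x$, so they can be absorbed in \eqref{str}. General data and forcing follow by density. Multiplication by $V_2$ is bounded on $\Sigma_w$, so $V_2u$ can be added to the forcing and absorbed in the same way. Uniqueness follows from Duhamel's formula in $L^2$.
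\end{proof}

\section{Local theory}

\begin{prop}\label{p:local}
For each $u_0\in\Sigma_w$ there is a unique maximal solution of \eqref{nls}. It depends continuously on $u_0$, and belongs to $X(J)$ for every compact interval $J$ in its lifespan. There is $\eta>0$ such that
\begin{equation}\label{small}
t_0\in J,\quad|J|\le\tau_0,\quad S_J(u)\le\eta\quad\Longrightarrow\quad\|u\|_{X(J)}\lesssim\|u(t_0)\|_{\Sigma_w}.
\end{equation}
If the lifespan has a finite endpoint, the scattering size is infinite near that endpoint.
\end{prop}

\begin{proof}
This is the standard argument \cite{cazenave,clay}, which we recall. H\"older's inequality gives, in spacetime norms,
\begin{equation}\label{nonlin}
\begin{split}
\|\nabla F(u)\|_{r'}+\|wF(u)\|_{r'}&\lesssim\|u\|_q^p\bigl(\|\nabla u\|_r+\|wu\|_r\bigr),\\
\|F(u)-F(v)\|_{r'}&\lesssim\bigl(\|u\|_q^p+\|v\|_q^p\bigr)\|u-v\|_r.
\end{split}
\end{equation}
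On a short interval the linear solution is small in $Y$. By Lemma~\ref{l:lin}, the Duhamel map is then a contraction of a small ball of $Y$ in the metric of $L^r_{t,x}$.

If the data converge in $\Sigma_w$, the solutions $u_n$ converge to $u$ in $L^r_{t,x}$ and are bounded in $L^q_{t,x}$. Hence $(F'(u_n)-F'(u))\nabla u\to0$ in $L^{r'}_{t,x}$. The remaining terms in the equation for $u_n-u$ are absorbed by smallness, so $u_n\to u$ in $X$.

For two solutions $u,v\in C_t\Sigma_w$, the function $|u|^p+|v|^p$ is the sum of a bounded function and a function small in $L^\infty_tL^{d/2}_x$. Uniqueness follows by applying \eqref{str} to $u-v$.

Lemma~\ref{l:lin} and \eqref{nonlin} give \eqref{small}. If the scattering size is finite up to a finite endpoint, then so is the $X$ norm. In that case $u(t)$ has a limit in $\Sigma_w$, and the solution can be continued.
\end{proof}

With $\mathbf j=\im(\bar u\nabla u)$, solutions satisfy
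\begin{equation}\label{cons}
\partial_t|u|^2+\nabla\cdot\mathbf j=0,\qquad\frac d{dt}E_\Delta(u)=-\int\nabla V\cdot\mathbf j\,dx.
\end{equation}
The first identity holds for any solution in $L^\infty_tH^1_x$. The second follows by regularization as in \cite{ozawa}, since $\nabla u\in L^r_{t,x}$, $\nabla F(u)\in L^{r'}_{t,x}$ and $F(u)\in L^2_{t,x}$ locally in time. In particular the mass is conserved, and so is the energy in $\mathcal H_V$ when $V=V(x)\ge0$.

\section{Concentration compactness}

\subsection{An inverse inequality}
The first lemma is a form of the refined Sobolev inequality of \cite{gmo}. We prove it by Hedberg's method \cite{hedberg}.

\begin{lma}\label{l:inverse}
For each $A>0$ there is $c>0$ with the following property. Let $u$ be a solution on $J$, with $|J|\le\tau_0$, $\|u\|_{L^\infty_t\Sigma_w}\le A$ and $S_J(u)=\eta$. Then there are $t\in J$, $x\in\R^d$ and $N>0$ such that
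\begin{equation}\label{bubble}
N^2|J|\ge c,\qquad|(u(t)*\rho_N)(x)|\ge cN^{\frac{d-2}2}.
\end{equation}
\end{lma}

\begin{proof}
Let $N_0=\eps|J|^{-1/2}$. Let $B$ be the supremum of $N^{-\frac{d-2}2}|(u(t)*\rho_N)(x)|$ over $t\in J$, $x\in\R^d$ and $N\ge N_0$. It is positive, and finite by Sobolev embedding. Let $h$ be the Hardy--Littlewood maximal function of $|\nabla u|$ in $x$. Almost everywhere,
\[
|u|\le|u*\rho_N|+CN^{-1}h\qquad\text{for all }N>0.
\]
At each point choose $N=\max\{N_0,(h/B)^{2/d}\}$. This yields
\[
|u|\lesssim|u*\rho_{N_0}|+B^{\frac2d}h^{\frac{d-2}d}.
\]
Raise this to the power $q$ and integrate. Young's inequality gives $\|u(t)*\rho_{N_0}\|_q^q\lesssim N_0^2A^q$. Also $q\frac{d-2}d=r$, and $\|h\|_{L^r_{t,x}}\lesssim A$ by \eqref{small}. Hence
\[
\eta\lesssim\eps^2A^q+B^{\frac{2q}d}A^r.
\]
For small $\eps=\eps(A)$ this bounds $B$ from below.
\end{proof}

Given $x_n\in\R^d$ and $N_n\to\infty$, define isometries of $\dot H^1$ and of $L^2$ by
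\[
G_n\phi=N_n^{\frac{d-2}2}\phi(N_n(\cdot-x_n)),\qquad g_n\psi=N_n^{\frac d2}\psi(N_n(\cdot-x_n)).
\]

\begin{define}
Let $\mathcal K\subset\Sigma_w$ be bounded. A \emph{bubble} of $\mathcal K$ is a nonzero weak $\dot H^1$ limit of a sequence $G_n^{-1}f_n$, where $f_n\in\mathcal K$ and $N_n\to\infty$.
\end{define}

\begin{lma}\label{l:weight}
If $G_n^{-1}f_n\wto\phi$ is a bubble, then $w(x_n)=O(N_n)$. If $w(x_n)/N_n\not\to0$, then $\phi\in L^2$.
\end{lma}

\begin{proof}
We have
\[
\|wf_n\|_2^2=\int N_n^{-2}w(x_n+y/N_n)^2\,|G_n^{-1}f_n(y)|^2\,dy.
\]
The weight is Lipschitz, and $G_n^{-1}f_n\to\phi$ in $L^2_{loc}$. So for every $R$,
\[
\limsup_nN_n^{-1}w(x_n)\,\|\phi\|_{L^2(B(0,R))}\le\sup_n\|f_n\|_{\Sigma_w}.\qedhere
\]
\end{proof}

\subsection{Convergence of linear propagators}
For the rest of this section, $I_n=[a_n,b_n]\subset I_0$ are intervals with $|I_n|\to0$. Following the terminology of \cite{ips,jao1}, a \emph{frame} is a sequence $(t_n,x_n,N_n)$ with $t_n\in I_n$, $N_n\to\infty$ and $w(x_n)=O(N_n)$. Given a frame, use the variables
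\[
t=t_n+N_n^{-2}s,\qquad x=x_n+N_n^{-1}y,\qquad s\in\tilde I_n:=N_n^2(I_n-t_n),
\]
and put
\[
\theta_n(s)=\int_{t_n}^tV_1(t',x_n)\,dt',\qquad\tilde V_n(s,y)=N_n^{-2}\bigl[V_1(t,x)-V_1(t,x_n)\bigr].
\]
Taylor's formula and the bound $|\nabla V_1(t,x_n)|\lesssim w(x_n)=O(N_n)$ give
\begin{equation}\label{Vsmall}
|\tilde V_n(s,y)|=O\bigl(N_n^{-2}\langle y\rangle^2\bigr).
\end{equation}
The propagator of $-\frac12\Delta+\tilde V_n$ is
\[
\tilde U_n(s,s')=e^{i\theta_n(s)-i\theta_n(s')}g_n^{-1}U(t,t')g_n,
\]
where $t'$ corresponds to $s'$. By scaling, it obeys \eqref{disp} and \eqref{str} on all of $\tilde I_n$, uniformly in $n$.

\begin{lma}[Strong convergence]\label{l:strong}
Let $\psi$ be Schwartz, and let $s_n\in\tilde I_n$ be bounded. Then
\[
D_n(s)=\tilde U_n(s,s_n)\psi-e^{i(s-s_n)\Delta/2}\psi
\]
tends to zero in $S^0(\tilde I_n\cap[-T,T])$ for each $T$, and also in $L^r(\tilde I_n\times\R^d)$.
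\end{lma}

\begin{proof}
The function $D_n$ vanishes at $s_n$ and solves
\[
(i\partial_s+\tfrac12\Delta-\tilde V_n)D_n=\tilde V_ne^{i(s-s_n)\Delta/2}\psi.
\]
By \eqref{Vsmall}, the right side tends to zero in $L^1_sL^2_y$ on bounded intervals. The first claim now follows from \eqref{str}. Interpolating \eqref{disp} with unitarity gives $\|D_n(s)\|_r^r\lesssim|s-s_n|^{-2}\|\psi\|_{r'}^r$. This controls the tails in $s$ and proves the second claim.
\end{proof}

As in \cite{keraani}, two frames, labelled $j$ and $k$, are \emph{equivalent} if the sequence
\[
\frac{N_n^j}{N_n^k}+\frac{N_n^k}{N_n^j}+N_n^jN_n^k|t_n^j-t_n^k|+\sqrt{N_n^jN_n^k}\,|x_n^j-x_n^k|
\]
is bounded, and \emph{orthogonal} if it tends to infinity. The former is an equivalence relation.

\begin{lma}[Orthogonality]\label{l:orth}
For orthogonal frames and $\psi,\psi'\in L^2$,
\[
\bigl\langle U(a_n,t_n^j)g_n^j\psi,\ U(a_n,t_n^k)g_n^k\psi'\bigr\rangle\to0.
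\]
\end{lma}

\begin{proof}
We may take $\psi,\psi'$ Schwartz, pass to subsequences, and assume $N_n^k\le N_n^j$. By unitarity and \eqref{disp}, the inner product is
\[
O\bigl((N_n^jN_n^k|t_n^j-t_n^k|)^{-d/2}\bigr).
\]
So we may assume that $N_n^jN_n^k|t_n^j-t_n^k|$ is bounded. Then $s_n=(N_n^k)^2(t_n^j-t_n^k)$ is bounded. The modulus of the inner product is
\[
\bigl|\bigl\langle(g_n^k)^{-1}g_n^j\psi,\ \tilde U_n^k(s_n,0)\psi'\bigr\rangle\bigr|.
\]
The second entry is precompact in $L^2$ by Lemma~\ref{l:strong}. The first tends weakly to zero, because orthogonality forces $N_n^j/N_n^k\to\infty$ or $N_n^k|x_n^j-x_n^k|\to\infty$ along a subsequence.
\end{proof}

\subsection{Limits of concentrated solutions}
The next proposition shows that every bubble of a solution can be seen in the linear evolution of its initial gradient.

\begin{prop}\label{p:limit}
Let $u_n$ be solutions on $I_n$ with $\|u_n\|_{L^\infty_t\Sigma_w}\le A$ and $\sup_nS_{I_n}(u_n)<\infty$. Take a frame with $\inf_nN_n^2|I_n|>0$, and put
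\[
v_n(s)=e^{i\theta_n(s)}G_n^{-1}u_n(t),\qquad f_n=g_n^{-1}U(t_n,a_n)\nabla u_n(a_n).
\]
Suppose $v_n(0)\wto\phi$ in $\dot H^1$ and $f_n\wto f$ in $L^2$. Then the following hold along a subsequence.
\begin{enumerate}
\item The intervals $\tilde I_n$ converge to a closed interval $\tilde I\ni0$. There is a solution $v\in C(\tilde I;\dot H^1)\cap L^q_{s,y}$ of \eqref{free} such that $v_n(s_n)\wto v(s)$ in $\dot H^1$ whenever $\tilde I_n\ni s_n\to s$.
\item $\|f\|_2\ge c_d\min\{1,\|\nabla\phi\|_2\}$, where $c_d>0$ depends only on $d$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{small}, the norms $\|u_n\|_{X(I_n)}$ are bounded. By \eqref{nonlin} and scaling, $v_n$, $\nabla v_n$ and $\nabla F(v_n)$ are bounded in $L^q$, $L^r$ and $L^{r'}$, respectively, on $\tilde I_n\times\R^d$. Also $\|\nabla v_n(s)\|_2\le A$, and
\begin{equation}\label{rescaled}
i\partial_sv_n=\bigl(-\tfrac12\Delta+\tilde V_n+N_n^{-2}V_2(t,x)\bigr)v_n+F(v_n).
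\end{equation}
Thus $\partial_sv_n$ is bounded in $L^\infty_sH^{-1}(B(0,R))$ for each $R$.

Pass to a subsequence along which the endpoints of $\tilde I_n$ converge in $[-\infty,\infty]$. Extend $v_n$ to be constant in $s$ on each side of $\tilde I_n$. By the theorems of Rellich and Arzel\`a--Ascoli, a further subsequence converges in $C_{loc}(\R;L^2_{loc})$ to a function $v$. This gives the weak convergence in (1), and shows that $v$ is weakly continuous in $\dot H^1$. Since $1+p<2^*$, we also have $F(v_n)\to F(v)$ in $L^1_{loc}$. Hence $v$ solves \eqref{free} on $\tilde I$ in the sense of distributions. Moreover $v\in L^q$ and $\nabla v\in L^r$ on $\tilde I\times\R^d$, and
\begin{equation}\label{weakF}
1_{\tilde I_n}\nabla F(v_n)\wto1_{\tilde I}\nabla F(v)\qquad\text{in }L^{r'}(\R\times\R^d).
\end{equation}

Differentiating the equation for $u_n$ gives
\[
(i\partial_t-H_1)\nabla u_n=\nabla F(u_n)+u_n\nabla V+V_2\nabla u_n.
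\]
By \eqref{V2} and \eqref{split}, the last two terms are $O(A|I_n|)$ in $L^1_tL^2_x$, and this norm is preserved by the rescaling. Write Duhamel's formula from the time $a_n$, rescale it, and pair it with a Schwartz function $\psi$. For $s$ in the interior of $\tilde I$ we obtain
\[
\langle\nabla v_n(s),\psi\rangle=\langle f_n,\tilde U_n(0,s)\psi\rangle-i\int_{\inf\tilde I_n}^s\bigl\langle\nabla F(v_n(\sigma)),\tilde U_n(\sigma,s)\psi\bigr\rangle\,d\sigma+o(1).
\]
By Lemma~\ref{l:strong}, the test functions on the right converge strongly, in $L^2_y$ and in $L^r_{\sigma,y}$ respectively. With \eqref{weakF} this yields
\begin{equation}\label{duhamel}
\nabla v(s)=e^{is\Delta/2}f-i\int_{\inf\tilde I}^se^{i(s-\sigma)\Delta/2}\nabla F(v(\sigma))\,d\sigma.
\end{equation}
The right side is continuous in $L^2$ by the Strichartz estimates. So \eqref{duhamel} holds on all of $\tilde I$, and $v\in C(\tilde I;\dot H^1)$. This proves (1).

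Let $Z(s)=\|v\|_{L^q}+\|\nabla v\|_{L^r}$, with norms over $(\tilde I\cap(-\infty,s])\times\R^d$. This function is finite and continuous, and tends to zero as $s\to\inf\tilde I$. The Strichartz estimates for the free propagator, applied to \eqref{duhamel}, give
\[
Z(s)+\|\nabla v(s)\|_2\le C_d\|f\|_2+C_dZ(s)^{1+p}.
\]
If $\|f\|_2$ is small in terms of $d$, a continuity argument gives $Z\lesssim_d\|f\|_2$. Then $\|\nabla\phi\|_2=\|\nabla v(0)\|_2\lesssim_d\|f\|_2$, which proves (2).
\end{proof}

Solutions of \eqref{free} in $C_t\dot H^1\cap L^q_{t,x}$ are unique \cite{clay}. So if $\phi$ scatters, $v$ is the restriction of the global solution with data $\phi$.

\section{Counting bubbles and the proof of Theorem~\ref{t:main}}\label{s:count}

The following proposition holds for either sign of $\mu$.

\begin{prop}\label{p:count}
Let $\mathcal K\subset\Sigma_w$ be bounded, and suppose that every bubble of $\mathcal K$ scatters. Then there is a constant $C$ such that $S_I(u)\le C$ for every compact $I\subset I_0$ and every solution $u$ on $I$ with values in $\mathcal K$.
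\end{prop}

\begin{proof}
Let $A$ bound the norms in $\mathcal K$, and suppose the conclusion fails. By the pigeonhole principle there are solutions $u_n$ with values in $\mathcal K$, on intervals $I_n=[a_n,b_n]$, such that $|I_n|\to0$ and $S_{I_n}(u_n)\to\infty$.

Starting from $a_n$, mark off consecutive intervals $J_n^1,J_n^2,\dots$ with $S_{J_n^j}(u_n)=\eta$. For each $j\ge1$, the interval $J_n^j$ is defined when $n$ is large. Lemma~\ref{l:inverse} gives $t_n^j\in J_n^j$, $x_n^j$ and $N_n^j$ that satisfy \eqref{bubble} with $c=c(A)$. In particular $N_n^j\to\infty$. After passing to a diagonal subsequence, for every $j$,
\[
(G_n^j)^{-1}u_n(t_n^j)\wto\phi^j,\qquad(g_n^j)^{-1}U(t_n^j,a_n)\nabla u_n(a_n)\wto f^j.
\]
By \eqref{bubble}, $|\int\phi^j\rho|\ge c$. Thus $\phi^j$ is a bubble of $\mathcal K$, and $\|\nabla\phi^j\|_2\gtrsim c$. By Lemma~\ref{l:weight}, $(t_n^j,x_n^j,N_n^j)$ is a frame. Passing to another diagonal subsequence, we may assume that any two of these frames are equivalent or orthogonal.

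For $j\le L$, Proposition~\ref{p:limit} applies to the $j$th frame on the interval $J_n^1\cup\dots\cup J_n^L$, where the scattering size is $L\eta$. The further subsequences that it requires do not change $\phi^j$, $f^j$, or the equivalence classes.

\textbf{Step 1: each equivalence class is finite.} We begin with an observation. Let $v$ solve \eqref{free} on an interval $J\ni s_0$, with $\|\nabla v\|_{L^\infty_sL^2_y}\le A$. Suppose that for some $\lambda>0$ and $y_0\in\R^d$,
\begin{equation}\label{obs}
\lambda^2|J|\ge c,\qquad|(v(s_0)*\rho_\lambda)(y_0)|\ge c\lambda^{\frac{d-2}2}.
\end{equation}
Then $S_J(v)\ge c_1$ for some $c_1=c_1(A)>0$. Indeed, by the symmetries of \eqref{free} we may take $(s_0,y_0,\lambda)=(0,0,1)$. The equation gives $|\frac d{ds}\int v\rho|\le C(A)$. So $|\int v\rho|\ge c/2$ on a subinterval of $J$ whose length is bounded below, and H\"older's inequality gives the claim.

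Now fix $j\le L$, and let $v$ be the limit in the $j$th frame given by Proposition~\ref{p:limit}. Let $k\le L$ be equivalent to $j$. Along a subsequence,
\[
N_n^k/N_n^j\to\lambda\in(0,\infty),\qquad N_n^j(x_n^k-x_n^j)\to y_0,\qquad(N_n^j)^2(t_n^k-t_n^j)\to s_0,
\]
and the intervals $(N_n^j)^2(J_n^k-t_n^j)$ converge to an interval $J^k\ni s_0$. Passing to the limit in \eqref{bubble} gives \eqref{obs} with $J=J^k$. Hence $S_{J^k}(v)\ge c_1$.

The intervals $J^k$ have disjoint interiors. Since $\phi^j$ scatters, $v$ is a restriction of a global solution of finite scattering size $\Lambda_j$, which does not depend on $L$. So at most $\Lambda_j/c_1$ indices $k\le L$ are equivalent to $j$. As $L$ is arbitrary, the class of $j$ is finite.

\textbf{Step 2: there are finitely many classes.} By Proposition~\ref{p:limit}(2), $\|f^j\|_2\ge c_2$ for all $j$, with $c_2=c_2(A)>0$. Take any finite set of indices whose frames are pairwise orthogonal, and put
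\[
\Psi_n^j=U(a_n,t_n^j)\,g_n^j\frac{f^j}{\|f^j\|_2}.
\]
By Lemma~\ref{l:orth}, these unit vectors are asymptotically orthogonal in $L^2(\R^d;\mathbb C^d)$. By the definition of $f^j$, we have $\langle\nabla u_n(a_n),\Psi_n^j\rangle\to\|f^j\|_2$. Bessel's inequality gives $\sum_j\|f^j\|_2^2\le A^2$. Hence there are at most $A^2/c_2^2$ classes.

The two steps contradict the fact that there are infinitely many indices $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $I_0=[-T,T]$ and $\mathcal E(t)=E_\Delta(u(t))+\frac12\|wu(t)\|_2^2$. Since $\mu=1$, \eqref{cons} and \eqref{V2} give
\[
|\mathcal E'(t)|=\Bigl|\int(w\nabla w-\nabla V)\cdot\mathbf j\,dx\Bigr|\lesssim\|wu\|_2\|\nabla u\|_2\lesssim\mathcal E(t).
\]
By Gronwall's inequality, for as long as it exists in $I_0$, the solution stays in a ball $\mathcal K\subset\Sigma_w$ whose radius depends only on $T$ and $\|u_0\|_{\Sigma_w}$. Every bubble scatters by Theorem~\ref{t:free}. Proposition~\ref{p:count} bounds the scattering size, and Proposition~\ref{p:local} gives the remaining assertions on $I_0$.

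If $V=V(x)\ge0$, conservation of mass and energy bounds $u(t)$ in $\mathcal H_V$ for all time. The equation is invariant under time translation, so the same bound on the scattering size holds on every unit interval.
\end{proof}

\section{The focusing problem}\label{s:well}

In this section $\mu=-1$, $V=V(x)\ge0$, and $w=\sqrt{1+V}$. We use a quantitative version of lying in a well.

\begin{define}
A function $f\in\mathcal H_V$ is \emph{$(A,\delta)$-trapped} if every continuous path in $\mathcal H_V$ that starts at $f$, and along which
\[
|M-M(f)|<\delta\quad\text{and}\quad E<E(f)+\delta,
\]
stays in the closed ball of radius $A$. We write $\mathcal K_{A,\delta}$ for the set of such functions.
\end{define}

The set $\mathcal K_{A,\delta}$ is bounded. It is invariant under the flow, because a piece of a trajectory is a path of constant mass and energy.

For $\nu\ge0$ put
\[
Q_\nu(\phi)=\tfrac12\|\nabla\phi\|_2^2+\nu\|\phi\|_2^2,\qquad E_\nu(\phi)=Q_\nu(\phi)-\tfrac{d-2}d\|\phi\|_{2^*}^{2^*}.
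\]
The natural domain $\mathcal D_\nu$ of these functionals is $\dot H^1$ if $\nu=0$, and $H^1$ if $\nu>0$. The function $W$ is an extremizer of the Sobolev inequality \cite{aubin,talenti}. Taking $\zeta$ to be a concentrated approximation of $W$, we get
\begin{equation}\label{pass}
\inf_{0\ne\zeta\in C_c^\infty}\ \max_{\theta\ge0}E_\nu(\theta\zeta)=\inf_{0\ne\zeta\in C_c^\infty}\frac2d\Bigl(\frac{Q_\nu(\zeta)}{\|\zeta\|_{2^*}^2}\Bigr)^{d/2}=E_W.
\end{equation}

\begin{lma}[Modifying a bubble]\label{l:modify}
Let $f_n$ be bounded in $\mathcal H_V$. Suppose that $N_n\to\infty$, $V(x_n)/N_n^2\to\nu<\infty$, and $G_n^{-1}f_n\wto\phi\in\mathcal D_\nu$ in $\dot H^1$. Then
\begin{align*}
M(f_n+G_n\psi)-M(f_n)&\to0,\\
E(f_n+G_n\psi)-E(f_n)&\to E_\nu(\phi+\psi)-E_\nu(\phi),
\end{align*}
uniformly for $\psi$ in any compact subset of $H^1$ whose members have a common compact support.
\end{lma}

\begin{proof}
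Put $h_n=G_n^{-1}f_n$ and rescale. The mass difference is $O(N_n^{-2})$. Since $w$ is Lipschitz, $N_n^{-2}V(x_n+y/N_n)\to\nu$ locally uniformly. The quadratic terms in the energy therefore converge, by weak convergence of $h_n$. The integrand $|h_n+\psi|^{2^*}-|h_n|^{2^*}$ is $O(|h_n|^{2^*-1}|\psi|+|\psi|^{2^*})$. It is thus uniformly integrable on the support of $\psi$, where it also converges in measure. This proves convergence for each $\psi$. The convergence is uniform because both differences are locally Lipschitz in $\psi$, uniformly in $n$.
\end{proof}

\begin{prop}\label{p:below}
Every bubble $\phi$ of $\mathcal K_{A,\delta}$ satisfies
\[
E_\Delta(\phi)\le E_W-\delta,\qquad\|\nabla\phi\|_2<\|\nabla W\|_2.
\]
\end{prop}

\begin{proof}
Let $G_n^{-1}f_n\wto\phi$ with $f_n\in\mathcal K_{A,\delta}$. By Lemma~\ref{l:weight}, we may assume that $V(x_n)/N_n^2\to\nu<\infty$, and then $\phi\in\mathcal D_\nu$.

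We claim that there is no continuous path $(\phi_\theta)_{0\le\theta\le1}$ in $\mathcal D_\nu$ with
\begin{equation}\label{nopath}
\phi_0=\phi,\qquad\max_\theta E_\nu(\phi_\theta)<E_\nu(\phi)+\delta,\qquad\|\nabla\phi_1\|_2>A.
\end{equation}
Suppose there is one. Smooth cutoffs to large balls converge strongly to the identity on $\mathcal D_\nu$, and so uniformly on compact sets. We may therefore assume that the functions $\psi_\theta=\phi_\theta-\phi$ have a common compact support. By Lemma~\ref{l:modify}, for large $n$ the path $f_n+G_n\psi_\theta$ obeys the mass and energy constraints in the definition of $\mathcal K_{A,\delta}$. But
\[
\liminf_n\|\nabla(f_n+G_n\psi_1)\|_2\ge\|\nabla\phi_1\|_2>A,
\]
which contradicts $f_n\in\mathcal K_{A,\delta}$. This proves the claim.

We have
\[
\tfrac d{d\theta}E_\nu(\theta\phi)=2\theta\bigl(Q_\nu(\phi)-\theta^p\|\phi\|_{2^*}^{2^*}\bigr).
\]
If $Q_\nu(\phi)\le\|\phi\|_{2^*}^{2^*}$, the energy decreases along the ray $\theta\ge1$, which gives a path as in \eqref{nopath}. Hence $Q_\nu(\phi)>\|\phi\|_{2^*}^{2^*}$, and the segment from $\phi$ to $0$ has energy at most $E_\nu(\phi)$. If $E_\nu(\phi)+\delta>E_W$, then by \eqref{pass} we can follow this segment by a ray $\theta\zeta$, and again obtain a path as in \eqref{nopath}. Therefore
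\[
E_\Delta(\phi)\le E_\nu(\phi)\le E_W-\delta.
\]
Finally, $\frac1d\|\nabla\phi\|_2^2\le\frac2dQ_\nu(\phi)<E_\nu(\phi)<E_W=\frac1d\|\nabla W\|_2^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:well}(1)]
By Theorem~\ref{t:free} and Propositions~\ref{p:below}, \ref{p:count} and~\ref{p:local}, data in $\mathcal K_{A,\delta}$ give global solutions with
\begin{equation}\label{uniform}
S_I(u)\le C(A,\delta)(1+|I|).
\end{equation}
It remains to show that data in a well are trapped. Let the well lie in the ball of radius $A_0$, and take $A=2A_0$. Suppose that a path from $u_0$, with $|M-m|<\delta$ and $E<E(u_0)+\delta$, reaches norm $A$. Stop it when it first does so, and multiply it by $(m/M)^{1/2}$. This changes the norm and the energy by $O_{A,m}(\delta)$. If $\delta$ is small in terms of $A$, $m$ and $e-E(u_0)$, the new path lies in $\Omega(m,e)$ and leaves the ball of radius $A_0$. This is impossible, so $u_0\in\mathcal K_{A,\delta}$.
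\end{proof}

\begin{rmk}
The Sobolev inequality gives $E_\Delta(f)\ge\frac1d\|\nabla f\|_2^2$ whenever $\|\nabla f\|_2\le\|\nabla W\|_2$. So a path with $E<E_W$ cannot meet the sphere $\|\nabla f\|_2=\|\nabla W\|_2$. Data satisfying \eqref{old} are therefore $(A,\delta)$-trapped, with $\delta=E_W-E(u_0)$ and $A^2\lesssim1+M(u_0)$. Thus \eqref{uniform} contains the focusing global existence theorems of \cite{jao1,jao2}.
\end{rmk}

\section{The sharp threshold for the harmonic oscillator}

In this section $\mu=-1$ and $V=\frac12|x|^2$. Write
\[
\sa=\tfrac12\|\nabla f\|_2^2,\qquad\sb=\tfrac12\|xf\|_2^2,\qquad\sfc=\|f\|_{2^*}^{2^*},\qquad\sy=\im\int\bar f\,x\cdot\nabla f.
\]
Then
\begin{equation}\label{EP}
E=\sa+\sb-\tfrac{d-2}d\sfc,\qquad P=\sa-\sb-\sfc,\qquad E-P=2\sb+\tfrac2d\sfc.
\end{equation}
With $\sfc_W=\sa(W)=\sfc(W)=\frac d2E_W$, the sharp Sobolev inequality reads
\begin{equation}\label{sob}
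\sa\ge\sfc_W^{2/d}\,\sfc^{(d-2)/d}.
\end{equation}
In particular, $E(f)<0$ forces $P(f)<0$ and $\sfc>\sfc_W$, so that $f\in\mathcal B$. Along a solution we have the virial identities \cite{cazenave}
\begin{equation}\label{virial}
\sb'=\sy,\qquad\sy'=2P.
\end{equation}

We use two families of maps that preserve the mass. The dilation $f^s=e^{ds/2}f(e^s\cdot)$ multiplies $\sa,\sb,\sfc$ by $e^{2s},e^{-2s},e^{2^*s}$. Hence
\begin{equation}\label{fiber}
\tfrac d{ds}E(f^s)=2P(f^s)=2e^{2s}k(s),\qquad k(s)=\sa-\sb e^{-4s}-\sfc e^{ps}.
\end{equation}
The function $k$ is strictly concave, and $k'(0)=p((d-2)\sb-\sfc)$. The modulation $f_\beta=e^{i\beta|x|^2/2}f$ preserves $\sb$ and $\sfc$, while
\begin{equation}\label{chirp}
\sa(f_\beta)=\sa+\beta\sy+\beta^2\sb,\qquad\sy(f_\beta)=\sy+2\beta\sb.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:well}(2)]
By \eqref{EP}, an unbounded component of $\Omega(m,e)$ contains functions with $\sfc$ arbitrarily large. So it contains some $f$ with $\sa<\sfc$. By \eqref{fiber}, $E(f^s)$ decreases to $-\infty$ for $s\ge0$. The component therefore contains data of negative energy. For such data $\sb''=2P\le2E<0$, so the lifespan is finite.
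\end{proof}

\begin{lma}[Barriers]\label{l:barrier}
Let $M(f)=m$. If $\sa=\sfc_W$, then $E(f)\ge E_W+\frac{dm^2}{8E_W}$. If $d=3$ and $\sfc=\sfc_W$, then $E(f)\ge E_W+\frac m2$.
\end{lma}

\begin{proof}
If $\sa=\sfc_W$, then $E\ge E_W+\sb$ by \eqref{sob}. The first claim follows from Heisenberg's inequality $\sa\sb\ge d^2m^2/16$. The second follows from the inequality
\begin{equation}\label{3d}
\sa+\sb-\tfrac12M(f)\ge\sfc_W^{2/3}\sfc^{1/3}\qquad(d=3),
\end{equation}
which we now prove. By rearrangement and density we may take $f\in C_c^\infty$ real and radial. With $\xi=|x|$, write $f=gh/\xi$, where $g=e^{-\xi^2/2}$. Put $\varrho(\xi)=\int_0^\xi g^{-2}$, and note that $\varrho\le\xi g^{-2}$. Let $\tilde f$ be the radial function on $\R^3$ that equals $h/\varrho$ at radius $\varrho$. Since $g''=(\xi^2-1)g$ and $h(0)=0$,
\[
\int|\nabla f|^2+(|x|^2-1)f^2\,dx=4\pi\int_0^\infty g^2h_\xi^2\,d\xi=4\pi\int_0^\infty h_\varrho^2\,d\varrho=\|\nabla\tilde f\|_2^2.
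\]
Also
\[
\|\tilde f\|_6^6=4\pi\int_0^\infty h^6\varrho^{-4}g^{-2}\,d\xi\ge4\pi\int_0^\infty h^6\xi^{-4}g^6\,d\xi=\|f\|_6^6.
\]
Applying \eqref{sob} to $\tilde f$ gives \eqref{3d}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:explicit}]
Let $m=M(u_0)$ and $e=E_W+\kappa(m)$. By Lemma~\ref{l:barrier}, the set $\Omega(m,e)$ avoids at least one of $\{\sa=\sfc_W\}$ and $\{\sfc=\sfc_W\}$. We have $\sa(u_0)\le\sfc_W$, and hence $\sfc(u_0)\le\sfc_W$. In either case, then, $\sfc<\sfc_W$ on the component of $u_0$. By \eqref{EP} this component is bounded.
\end{proof}

For the next lemma, note that the definitions of $\sfc_*$ and $\gamma$ give
\begin{equation}\label{const}
\sfc_W^{2/d}\sfc_*^{(d-2)/d}=\tfrac\gamma2\sfc_W=\tfrac{d-1}{d-2}\sfc_*,\qquad\gamma E_W=\tfrac{4(d-1)}{d(d-2)}\sfc_*.
\end{equation}

\begin{lma}\label{l:Z}
If $f\in\mathcal Z$ and $E(f)<\gamma E_W$, then $P(f)=0$ and
\[
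\sfc-(d-2)\sb\ge\tfrac{d-2}2\bigl(\gamma E_W-E(f)\bigr).
\]
\end{lma}

\begin{proof}
If $P\le0$ and $\sfc=\sfc_*$, then $\sb\ge\sa-\sfc_*$. So \eqref{sob} and \eqref{const} give $E\ge2\sa-\frac{2d-2}d\sfc_*\ge\gamma E_W$, contrary to the hypothesis. Hence $P=0$ and $\sfc>\sfc_*$. By \eqref{EP} and \eqref{const},
\[
2\sb\le E-\tfrac2d\sfc_*=E-\gamma E_W+\tfrac2{d-2}\sfc_*,
\]
and the inequality follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
\textbf{Step 1: the lower bound.} Let $f\in\mathcal Z$ have mass $m$ and $E(f)<\gamma E_W$. By Lemma~\ref{l:Z}, $k(0)=0$ and $k'(0)<0$. Since $k$ is strictly concave and $k(-\infty)=-\infty$, it has exactly one other zero $s_-<0$, and $k'(s_-)>0$. By \eqref{fiber}, $E(f^s)\le E(f)$ for all $s\ge s_-$.

At $f^{s_-}$ we have $P=0$ and $\sfc<(d-2)\sb$. Hence $\sa<(d-1)\sb$, and
\[
\gamma E_W>E(f^{s_-})=\tfrac2d\sa+\tfrac{2d-2}d\sb>\tfrac4d\sa.
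\]
Thus $\sa<\frac\gamma2\sfc_W<\sfc_W$ at $f^{s_-}$, and also $\sfc<\sfc_W$. As $s$ increases, the curve $f^s$ crosses both barriers of Lemma~\ref{l:barrier}. Therefore $E(f)\ge E_W+\kappa(m)$.

\textbf{Step 2: the dichotomy.} The boundary of $\mathcal B$ lies in $\mathcal Z$, which does not meet $\Omega(m,e(m))$. So each component of $\Omega(m,e(m))$ is contained in $\mathcal B$ or is disjoint from it. Outside $\mathcal B$ we have either $\sfc\le\sfc_*$, or $P\ge0$ and thus $\sfc\le\frac d2E$. The components outside $\mathcal B$ are therefore wells, and Theorem~\ref{t:well}(1) applies to them.

Let $f\in\mathcal B$ have mass $m$. By \eqref{chirp} we can choose $\beta$ with $P(f_\beta)=0$. Then $f_\beta\in\mathcal Z$, so
\[
E(f)-P(f)=E(f_\beta)\ge e(m).
\]
If $u_0\in\mathcal B$ and $E(u_0)<e(m)$, the solution stays in $\mathcal B$. Hence $\sb''=2P\le2(E(u_0)-e(m))<0$, and the lifespan is finite in both directions.

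\textbf{Step 3: the upper bound.} From now on $m<\frac2d(\gamma-1)E_W$. Let $f$ be the multiple of $e^{-|x|^2/2}$ with mass $m$. Then $\sa=\sb=\frac d4m$, so $E(f)<\frac d2m$. Also $\sa<\frac\gamma2\sfc_W$, so \eqref{sob} and \eqref{const} give $\sfc<\sfc_*$. Thus $f\notin\mathcal B$.

By \eqref{pass}, choose $\zeta\in C_c^\infty$ with $E(f)+\max_\theta E_\Delta(\theta\zeta)<E_W+\frac d2m$. Choose $\Theta$ with $E(f)+E_\Delta(\Theta\zeta)<0$. Take $x_n=0$ and $N_n\to\infty$, and consider the path $f+\theta G_n\zeta$, $0\le\theta\le\Theta$, normalized to have mass $m$. Lemma~\ref{l:modify} applies with $\phi=0$ and $\nu=0$. For large $n$, the energy along the path is less than $E_W+\frac d2m$ and is negative at the endpoint. The endpoint is thus in $\mathcal B$, and the path meets $\mathcal Z$. Hence
\[
e(m)\le E_W+\tfrac d2m<\gamma E_W.
\]

\textbf{Step 4: blowup just above the threshold.} Let $f_n\in\mathcal Z$ have mass $m$ and $E(f_n)\to e(m)$. By Lemma~\ref{l:Z}, $P(f_n)=0$ for large $n$. By \eqref{EP} we may then assume that $\sa(f_n)$, $\sb(f_n)$ and $\sfc(f_n)$ converge. The corresponding functions $k_n$ converge locally uniformly to a concave function $k$. It satisfies $k(0)=0$ and, by Lemma~\ref{l:Z}, $k'(0)<0$. Fix $s>0$ small and then $n$ large. By \eqref{fiber}, the function $g=f_n^s$ satisfies
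\[
g\in\mathcal B,\qquad E(g)<e(m),\qquad E(g)-P(g)<e(m)+\tfrac\eps2.
\]

The rest of the argument adapts an idea of Duyckaerts and Roudenko \cite{dr}. For $h\ne0$, let $h^\flat$ be the modulation of $h$ for which $\sy=0$. By \eqref{chirp}, $\sa(h^\flat)=\sa(h)-\sy(h)^2/4\sb(h)$. So $g^\flat$ also has the three properties above. Put $u_0=(g^\flat)_\beta$, where $\beta<0$ is chosen so that $P(u_0)=\eps/2$. Then
\[
u_0\notin\mathcal B,\qquad E(u_0)<e(m)+\eps,\qquad\sy(u_0)<0,\qquad u_0^\flat=g^\flat.
\]
Let $u$ be the solution, and put $z(t)=\sb(u(t))^{1/2}$. By \eqref{virial}, $z'=\sy/2z$, and
\[
E(u(t)^\flat)=E(u_0)-z'(t)^2,\qquad z(t)z''(t)=P(u(t)^\flat).
\]
For as long as $u(t)^\flat\in\mathcal B$, we have $z''<0$. Then $z'(t)\le z'(0)<0$, and so $E(u(t)^\flat)\le E(g^\flat)<e(m)$. The continuous curve $u(t)^\flat$ therefore cannot reach $\mathcal Z$, and it remains in $\mathcal B$ for the whole forward lifespan. Thus $0<z(t)\le z(0)+tz'(0)$, and the forward lifespan is finite.
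\end{proof}

\section{Potentials with unbounded Hessian}

We place wells of increasing stiffness far apart from each other. Each of them keeps a small piece of the solution concentrated.

\begin{proof}[Proof of Theorem~\ref{t:counter}]
Let $k_j=2^j$ for $j\ge1$. Choose $R_j$ so large that
\[
R_j\ge8k_j^2,\qquad R_{j+1}\ge4R_j,\qquad\omega(R)\ge k_j^3\quad\text{for }R\ge R_j/2,
\]
and choose $x_j\in\R^d$ with $|x_j|=R_j$. Let $\chi\in C_c^\infty(B(0,1))$ satisfy $0\le\chi\le1$, with $\chi=1$ on $B(0,\frac12)$. The functions $\chi_j=\chi(2(x-x_j)/R_j)$ have disjoint supports. Define
\[
V=\tfrac12|x|^2\Bigl(1-\sum_j\chi_j\Bigr)+\sum_j\chi_j\bigl(k_j+k_j^2|x-x_j|^2\bigr).
\]
Then $V$ is smooth and nonnegative, and tends to infinity. Its Hessian is $O(k_j^2)$ on the support of $\chi_j$, and is bounded elsewhere. So $|\nabla^2V(x)|\le\omega(|x|)$ for large $|x|$. Put
\[
u_0=\sum_jj^{-1}k_j^{\frac{d-2}4}\chi\bigl(k_j^{1/2}(x-x_j)\bigr).
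\]
The $j$th term has mass comparable to $j^{-2}k_j^{-1}$, and $V\le2k_j$ on its support. Hence $\|u_0\|_{\mathcal H_V}^2\lesssim\sum_jj^{-2}<\infty$.

Let $u\in C([0,T];\mathcal H_V)$ be a solution with data $\eps u_0$. The constants below may depend on $\eps$, $T$ and $\sup_t\|u(t)\|_{\mathcal H_V}$, but not on $j$ or $t$. Let $\zeta_j=\chi(4(x-x_j)/R_j)$. This function equals $1$ on the support of the $j$th term of $u_0$, and $\chi_j=1$ on its support. The continuity equation in \eqref{cons} gives
\[
\Bigl|\frac d{dt}\|\zeta_ju(t)\|_2^2\Bigr|\lesssim R_j^{-1}\le k_j^{-2}.
\]
So for large $j$ we have $\|\zeta_ju(t)\|_2^2\gtrsim j^{-2}k_j^{-1}$ for all $t\in[0,T]$.

Let $B_j$ be the ball with center $x_j$ and radius $j^2k_j^{-1/2}$. On the part of the support of $\zeta_j$ outside $B_j$, we have $V\ge j^4k_j$. That part therefore carries mass $O(j^{-4}k_j^{-1})$. Hence $\int_{B_j}|u(t)|^2\gtrsim j^{-2}k_j^{-1}$ for large $j$. By H\"older's inequality,
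\[
\int_{\R^d}|u(t)|^q\,dx\gtrsim\bigl(j^{-2}k_j^{-1}\bigr)^{\frac q2}|B_j|^{1-\frac q2}\sim j^{-q-d(q-2)}\,k_j.
\]
The right side tends to infinity with $j$. Thus $u(t)\notin L^q$ for every $t\in[0,T]$, and $S_{[0,T]}(u)=\infty$.
\end{proof}

\end{document}
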